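# Curvature of vortex moduli spaces over nonnegatively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction. 2 Preliminaries. 3 The curvature as a minimum. 4 Positivity. 5 The moduli spaces. Appendix: Review of vortex solutions.

# 1 Introduction

This paper determines the sign of the curvature of the $L^2$ metric on moduli spaces of abelian vortices. The metric is Kähler, and its holomorphic bisectional curvature was conjectured to be nonnegative. Bökstedt and Romão [7] disproved the conjecture over surfaces of genus at least two. We prove it over the plane, over flat tori, and over the sphere with any metric of nonnegative Gauss curvature. The result holds for every vortex number and every coupling.

We obtain a stronger form of positivity. The curvature tensor of a Kähler manifold defines a Hermitian form on symmetric tensors $c\in \mathrm{Sym}^2T^{1,0}$,
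$$\mathcal R(c)=\sum R_{i\bar jk\bar l}\,c^{ik}\overline{c^{jl}} .$$
Write $X\cdot Y=\frac12(X\otimes Y+Y\otimes X)$. Then $\mathcal R(X\cdot Y)=R(X,\bar X,Y,\bar Y)$ is the bisectional curvature. Our results are as follows.

**Theorem** *Let $\Sigma$ be the Euclidean plane, or a closed connected oriented surface with Gauss curvature $K\ge0$. Let $\mathcal M$ be the moduli space of solutions of the vortex equations (2.2) on $\Sigma$, with vortex number $N\geq1$ and $k$ Higgs fields. Here $k=1$ on the plane, and $k\ge1$ is arbitrary otherwise.*

*(a) $\mathcal R(c)\ge0$ for every $c$. In particular, $\mathcal M$ has nonnegative holomorphic bisectional curvature.*

*(b) If $\Sigma$ is a sphere, then $\mathcal R(c)>0$ for every $c\ne0$.*

*(c) If $\Sigma$ is flat, let $e$ be the vector field on $\mathcal M$ that generates translations. Then $\mathcal R(c)=0$ exactly when $c=e\cdot Y$ for some $Y$. Over the plane, the space of centered $N$-vortices is a complete Kähler manifold, biholomorphic to $\mathbb C^{N-1}$, on which $\mathcal R$ is positive definite.*

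*(d) If $\Sigma$ is closed and $k\geq 2$, the $L^2$ metric on the space of holomorphic maps $\Sigma\to\mathbb{CP}^{k-1}$ of degree $N$ also satisfies $\mathcal R\ge0$. Its bisectional curvature is positive when $\Sigma$ is a sphere.*

We make no claim about real sectional curvature, or about surfaces on which $K$ changes sign.

## 1.1 Motivation

There are two reasons to want this sign.

(A) THE GEOMETRY OF VORTEX SCATTERING.

Following Manton [14], slowly moving vortices are described by geodesics of the $L^2$ metric. Stuart [18] gave a rigorous justification of this approximation. On the plane the metric has no known closed form once $N\ge2$. Samols [16] computed it numerically for $N=2$ and found a rounded cone. Manton and Speight [15] found its asymptotic form for widely separated vortices. On the round sphere it approaches a rescaled Fubini–Study metric as the coupling tends to its critical value [3, 9].

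These results are consistent with nonnegative curvature, but they concern two vortices or a limiting regime. The obstruction found in [7] is topological and applies in genus at least two; see also [5]. It leaves the plane, the sphere and the torus open. We know of no earlier proof of the conjecture on the plane for any $N\ge2$.

(B) VORTEX LINES IN THREE DIMENSIONS.

Lee [13, Proposition 3.2.1] proved that the admissible solutions of the perturbed Seiberg–Witten equations on $\mathbb R^3$ are pull-backs of planar vortices. The second-order abelian Higgs equations have more solutions. In the slowly varying approximation, these correspond to geodesics of $\mathcal M$ parametrized by $x_3$.

Corollary 5.2.2 shows that every geodesic other than a rigid translation has conjugate points. In that approximation, then, the stable configurations are the families of parallel lines. For the full second-order equations, stable solutions with quadratic energy growth are studied by Badran [1].

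## 1.2 Outline and summary of results

- Section 2 introduces the deformation operator $\Theta$ and computes the derivatives of a family of vortices.
- Section 3 writes $\mathcal R(c)$ as the minimum of a quadratic functional of an auxiliary field $\beta$.
- Section 4 rewrites that functional as a sum of nonnegative terms. This proves (a).
- Section 5 treats the equality cases (b) and (c), completeness, and (d).
- The Appendix states the existence results that we use.

## 1.3 Methods and historical background

Our starting point is the treatment of $\mathbb R^3$ in [13, §3.2 and §§5.1–5.3]. There a configuration is regarded as a family of planar fields. The deformation operator is split into the derivative along the family and the planar operator $\Theta$, and the bundle of kernels of $\Theta$ is handled separately from its orthogonal complement. Rigidity comes from a positive Weitzenböck operator acting on the second spinor component $\beta$, which forces $\beta=0$.

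We apply this splitting to a holomorphic family of vortices. The bundle of kernels is then the tangent bundle of $\mathcal M$. Differentiating a tangent vector along the family produces a component normal to that bundle. This component is determined by a field $\beta$ that solves an inhomogeneous version of Lee's equation (3.7). The curvature is a positive term minus the energy of $\beta$.

Curvature formulas of this shape are known. Biswas and Schumacher [6] derive one for coupled vortices, and we do not claim the shape of Proposition 3.1.1 as new. The difficulty is to compare its two terms.

The new step is Proposition 4.2.1. The magnetic field in the Weitzenböck formula for $\beta$ equals the Green operator applied to $|Du|^2$. After this substitution, the two competing terms combine into a square on $\Sigma\times\Sigma$.

The use of pointwise positivity of a Green function to control curvature goes back to work on the Weil–Petersson metric, notably Wolpert's [20]. On a curved surface we need a matrix version of this positivity. It follows from a maximum principle for tensors, in the manner of Hamilton [11].

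The spaces in (d) arise as strong coupling limits of vortex moduli spaces; see [2]. Speight [17] computed the curvature explicitly for degree one maps between round two-spheres.

## 1.4 Notation and conventions

Locally the metric of $\Sigma$ is $\lambda|dz|^2$, and we normalize $|dz|^2=\lambda^{-1}$. Let $T$ be the holomorphic tangent bundle. We identify $(0,1)$-forms with sections of $T$, and $(1,0)$-forms with sections of $T^{-1}$. Put $\kappa=K/2$.

For $\mathbb C^k$-valued fields, $v\cdot\bar w=\sum_j v^j\bar w^j$. The $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in its first argument. On the plane, all unknown fields and test fields are smooth, with all covariant derivatives in $L^2$; the exceptions are the Higgs field $u$ and its connection.

On a Kähler manifold our convention is
$$R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j},$$
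so that the Fubini–Study metric has positive curvature.

# 2 Preliminaries

## 2.1 The vortex equations and the operator $\Theta$

Let $E$ be a Hermitian line bundle with a unitary connection. The two parts of the connection are operators
$$D:\Gamma(E)\to\Gamma(E\otimes T^{-1}),\qquad \bar D:\Gamma(E)\to\Gamma(E\otimes T).$$
They satisfy $D^*=-\bar D$ and
$$D^*D-\bar D^*\bar D=D\bar D-\bar DD=\kappa_E. \tag{2.1}$$
Here $\kappa_E=\lambda^{-1}\phi_{z\bar z}$ if a local holomorphic frame has squared norm $e^{-\phi}$. In particular $\kappa_T=\kappa$. Set
$$\Lambda=\tfrac12(D^*D+\bar D^*\bar D)=\tfrac14\nabla^*\nabla .$$

A *vortex* consists of a Hermitian line bundle $L$, a unitary connection on it, and a section $u$ of $L^{\oplus k}$, such that
$$\bar Du=0,\qquad \kappa_L=\tau-|u|^2. \tag{2.2}$$
The vortex number is $N=\pi^{-1}\int\kappa_L$. On a closed surface we assume $\tau\,\mathrm{Area}(\Sigma)>\pi N$, which is the condition for solutions with $u\not\equiv0$ to exist. On the plane we take $\tau=1$. The other usual normalizations differ from this one by rescaling.

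Throughout the paper,
$$\rho=|u|^2,\qquad h=\tau-\rho,\qquad p=Du .$$
On sections of $T^j$, for $j=0,1,2$, define
$$\mathcal L_j=D^*D+\rho=\Lambda+\rho+\tfrac j2\kappa .$$
These operators are positive and invertible, because $\kappa\ge0$ and $\rho\not\equiv0$, and because $\rho\to1$ at infinity on the plane. Write $\mathcal L=\mathcal L_0$. Its Green function $G(x,y)$ is symmetric, and it is strictly positive by the maximum principle.

**2.1.1 Lemma** *$\mathcal Lh=|p|^2$. In particular $h>0$.*

*Proof.* By (2.1) and (2.2), $\bar Dp=-hu$. Hence $D\bar D\rho=|p|^2-h\rho$, and the left side equals $\Lambda h$. Since $\int h=\pi N\neq0$, the field $p$ is not identically zero. Positivity of $G$ gives $h>0$. □

For $a\in\Gamma(T)$ and $\varphi\in\Gamma(L)^k$, the deformation operator and its adjoint are
$$\Theta(a,\varphi)=(Da+\varphi\cdot\bar u,\ \bar D\varphi+au),\qquad
\Theta^*(b,\beta)=(-\bar Db+\beta\cdot\bar u,\ -D\beta+bu).$$
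Using $\bar Du=0$, one finds
$$\Theta\Theta^*(b,\beta)=(\mathcal Lb,\ M\beta),\qquad M\beta=D^*D\beta+(\beta\cdot\bar u)u .$$
The field $\beta$ is a section of $(L\otimes T)^{\oplus k}$, so (2.1) gives the Weitzenböck formula
$$\langle M\beta,\beta\rangle=\|\bar D\beta\|^2+\|\beta\cdot\bar u\|^2+\int(h+\kappa)|\beta|^2. \tag{2.3}$$
Thus $M$ is positive and invertible. On the plane it is $\bar D^*\bar D+1$.

If $W^\perp$ denotes the component of $W$ orthogonal to $\operatorname{Ker}\Theta$, then
$$\|W^\perp\|^2=\langle(\Theta\Theta^*)^{-1}\Theta W,\ \Theta W\rangle. \tag{2.4}$$

Finally, let $(a,\varphi)\in\operatorname{Ker}\Theta$. Apply $\bar D$ to the first equation and substitute the second. The result is
$$\mathcal L_1a=\varphi\cdot\bar p. \tag{2.5}$$
If $\varphi=0$, then $a=0$. A kernel element is therefore determined by its Higgs component.

## 2.2 Families of vortices

Let $t_1,\dots,t_d$ be holomorphic coordinates on a small open set $S\subset\mathcal M$. By the Appendix, the vortices in $S$ fit into a holomorphic line bundle over $\Sigma\times S$. This bundle has a smooth Hermitian metric $e^{-\phi}$ and a holomorphic $k$-tuple of sections $u$.

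Use the Chern connection of the total space. Its only nonzero commutators are
$$[\nabla_\mu,\nabla_{\bar\nu}]=\phi_{\mu\bar\nu},\qquad \mu,\nu\in\{z,t_1,\dots,t_d\}.$$
Define
$$a_i=\phi_{i\bar z}\,d\bar z,\qquad \varphi_i=\nabla_iu,\qquad H_{i\bar j}=\phi_{i\bar j},\qquad W_i=(a_i,\varphi_i).$$
Then $[\nabla_i,\bar D]=a_i$. We also write $W_{ik}=\nabla_kW_i$, which is symmetric in $i$ and $k$.

**2.2.1 Lemma** *The following identities hold.*

1. $\Theta W_i=0$.
2. $\mathcal LH_{i\bar j}=\varphi_i\cdot\bar\varphi_j$.
3. $\nabla_{\bar l}W_i=-\Theta^*(H_{i\bar l},0)$.
4. $\Theta W_{i k}=(0,\ -a_i\varphi_k-a_k\varphi_i)$.

*Proof.* Applying $\nabla_i$ to the two equations (2.2) gives
$$\bar D\varphi_i+a_iu=0,\qquad Da_i=\partial_ih=-\varphi_i\cdot\bar u .$$
This is 1.

Since $\nabla_{\bar j}\varphi_i=-H_{i\bar j}u$, we have
$$\Lambda H_{i\bar j}=-\partial_i\partial_{\bar j}h=\varphi_i\cdot\bar\varphi_j-\rho H_{i\bar j},$$
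which is 2. Also $\nabla_{\bar l}W_i=(\bar DH_{i\bar l},-H_{i\bar l}u)$, which is 3.

For 4, apply $\nabla_k$ to the two equations in 1. Use $\nabla_k\bar u=0$, $[\nabla_k,D]=0$ and $[\nabla_k,\bar D]=a_k$. □

For a tangent vector $X=\sum X^i\partial_i$, write $W_X=(a_X,\varphi_X)=\sum X^iW_i$. The map $X\mapsto W_X$ identifies $T^{1,0}\mathcal M$ with $\operatorname{Ker}\Theta$. The $L^2$ metric is
$$g_{i\bar j}=\langle W_i,W_j\rangle .$$

# 3 The curvature as a minimum

## 3.1 The functional $I_c$

Fix a point of $\mathcal M$ and a symmetric tensor $c$ at that point. Every complex symmetric tensor is a sum of squares, so we may write $c=\sum_{r=1}^mX_r\otimes X_r$. Abbreviate $W_{X_r}$ to $(a_r,\varphi_r)$, and put
$$\Phi(x,y)=\sum_r\varphi_r(x)\otimes\varphi_r(y),\qquad f=2\sum_ra_r\varphi_r .$$
Both depend linearly on $c$. The map $X\mapsto\varphi_X$ is injective, and hence so is $c\mapsto\Phi$.

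For $\beta\in\Gamma(L\otimes T)^k$, define
$$I_c(\beta)=2\iint G\,|\Phi|^2-2\operatorname{Re}\langle f,\beta\rangle+\langle M\beta,\beta\rangle. \tag{3.1}$$

**3.1.1 Proposition** *$\mathcal R(c)=\min_\beta I_c(\beta)$. The minimum is attained at $\beta=M^{-1}f$.*

*Proof.* By Lemma 2.2.1(3), $\nabla_{\bar k}W_j$ is orthogonal to $\operatorname{Ker}\Theta$. Therefore
$$\partial_kg_{i\bar j}=\langle W_{ik},W_j\rangle,\qquad
\partial_{\bar l}\partial_kg_{i\bar j}=\langle\nabla_{\bar l}W_{ik},W_j\rangle+\langle W_{ik},W_{jl}\rangle .$$
The first identity is symmetric in $i,k$, so the metric is Kähler.

Commuting $\nabla_{\bar l}$ past $\nabla_k$ and using Lemma 2.2.1(3) again, we get
$$\nabla_{\bar l}W_{ik}=-\Theta^*(\partial_kH_{i\bar l},0)-(0,\ H_{i\bar l}\varphi_k+H_{k\bar l}\varphi_i).$$
The term in the definition of $R_{i\bar jk\bar l}$ that is quadratic in first derivatives is the inner product of the $\operatorname{Ker}\Theta$ components of $W_{ik}$ and $W_{jl}$. Consequently
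$$R_{i\bar jk\bar l}=\int\big(H_{i\bar l}\,\varphi_k\cdot\bar\varphi_j+H_{k\bar l}\,\varphi_i\cdot\bar\varphi_j\big)-\langle W_{ik}^\perp,W_{jl}^\perp\rangle .$$

Now contract with $c$ and $\bar c$. By Lemma 2.2.1(2), the integral becomes
$$2\sum_{r,s}\iint G(x,y)\,(\varphi_r\cdot\bar\varphi_s)(x)\,(\varphi_r\cdot\bar\varphi_s)(y)=2\iint G|\Phi|^2 .$$
By Lemma 2.2.1(4) and (2.4), the subtracted term becomes $\langle M^{-1}f,f\rangle$. Since $M$ is positive,
$$-\langle M^{-1}f,f\rangle=\min_\beta\big(\langle M\beta,\beta\rangle-2\operatorname{Re}\langle f,\beta\rangle\big),$$
with the minimum at $M^{-1}f$. □

# 4 Positivity

We show that $I_c(\beta)\ge0$ for every $\beta$. Fix $c$ and $\beta$ throughout this section, and set
$$b=\mathcal L_2^{-1}(\beta\cdot\bar p)\in\Gamma(T^2),\qquad \tilde h=(\mathcal L+\kappa)^{-1}|p|^2 .$$

## 4.1 Two nonnegative quantities

(A) THE DEFORMATION OPERATOR TWISTED BY $T$.

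The formula defining $\Theta$ also makes sense on the pair $(b,\beta)$, whose components each carry one extra factor of $T$.

**4.1.1 Lemma** $\|\Theta(b,\beta)\|^2=\|\bar D\beta\|^2+\|\beta\cdot\bar u\|^2-\langle\beta\cdot\bar p,b\rangle$.

*Proof.* Expand $\|Db+\beta\cdot\bar u\|^2+\|\bar D\beta+bu\|^2$. The terms quadratic in $b$ add up to
$$\langle\mathcal L_2b,b\rangle=\langle\beta\cdot\bar p,b\rangle .$$
Since $\bar D(\beta\cdot\bar u)=\bar D\beta\cdot\bar u+\beta\cdot\bar p$, the mixed terms are
$$2\operatorname{Re}\big(\langle\beta\cdot\bar u,Db\rangle+\langle\bar D\beta\cdot\bar u,b\rangle\big)=-2\langle\beta\cdot\bar p,b\rangle .$$
Adding the terms quadratic in $\beta$ gives the claim. □

(B) A SQUARE ON $\Sigma\times\Sigma$.

Define
$$P=4\iint G|\Phi|^2-4\operatorname{Re}\langle f,\beta\rangle+2\int\tilde h|\beta|^2+2\langle\beta\cdot\bar p,b\rangle. \tag{4.1}$$

**4.1.2 Lemma** *$P\ge0$. If $\Sigma$ is flat and $T$ is trivialized by a parallel unit section, then*
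$$P=\iint G(x,y)\,\big|2\Phi(x,y)-\beta(x)\otimes p(y)-p(x)\otimes\beta(y)\big|^2. \tag{4.2}$$

*Proof.* Let $A$ range over the indices $1,\dots,m,+,-$. To each index attach a line bundle $E_A$, a function $V_A\geq0$, and two $L^{\oplus k}$-valued fields. The field $v_A$ has coefficients in $E_A$, and $w_A$ has coefficients in $E_A^{-1}$.

| $A$ | $E_A$ | $V_A$ | $v_A$ | $w_A$ |
|---|---|---|---|---|
| $r$ | $\mathbb C$ | $0$ | $\varphi_r$ | $2\varphi_r$ |
| $+$ | $T$ | $\kappa/2$ | $\beta$ | $-p$ |
| $-$ | $T^{-1}$ | $\kappa/2$ | $p$ | $-\beta$ |

Let $U_{AB}\in\Gamma(E_A\otimes E_B^{-1})$ be the solution of
$$(\Lambda+\rho+V_A+V_B)\,U_{AB}=v_A\cdot\bar v_B. \tag{4.3}$$
The matrix $U$ is a Hermitian form on $\bigoplus E_A^{-1}$.

STEP 1. *We have*
$$P=\sum_{A,B}\int U_{AB}\;w_A\cdot\bar w_B. \tag{4.4}$$

We evaluate the blocks in turn.

- The blocks $(r,s)$ use the operator $\mathcal L$. Together they contribute $4\iint G|\Phi|^2$.
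- By (2.5), $U_{r-}=a_r$. The blocks $(r,-)$ therefore contribute $-2\sum_r\int a_r\varphi_r\cdot\bar\beta=-\langle f,\beta\rangle$.
- The operator defining $U_{r+}$ is $\Lambda+\rho+\kappa/2$ on $T^{-1}$, which is the transpose of $\mathcal L_1$. Hence
$$\int U_{r+}\,(\varphi_r\cdot\bar p)=\int(\varphi_r\cdot\bar\beta)\,\mathcal L_1^{-1}(\varphi_r\cdot\bar p)=\int a_r\varphi_r\cdot\bar\beta .$$
So the blocks $(r,+)$ also contribute $-\langle f,\beta\rangle$.
- We have $U_{--}=\tilde h$ and $U_{++}=(\mathcal L+\kappa)^{-1}|\beta|^2$. By self-adjointness, each of these two blocks contributes $\int\tilde h|\beta|^2$.
- The operator defining $U_{+-}$ is $\Lambda+\rho+\kappa$ on $T^2$, which is $\mathcal L_2$. Thus $U_{+-}=b$, and this block contributes $\langle b,\beta\cdot\bar p\rangle$.

The remaining blocks are the complex conjugates of the off-diagonal blocks in the second, third and fifth items. The total is (4.1).

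STEP 2. *The flat case.* Every operator in (4.3) is now $\mathcal L$. So (4.4) reads
$$P=\iint G(x,y)\,\Big|\sum_Aw_A(x)\otimes v_A(y)\Big|^2,$$
which is (4.2). This covers the plane and the flat tori.

STEP 3. *The curved case.* Now $\Sigma$ is closed. By (4.4), it is enough to show that $U$ is positive semidefinite at every point.

For $\varepsilon>0$, let $U^\varepsilon$ solve (4.3) with $\rho+\varepsilon$ in place of $\rho$. Then $U^\varepsilon\to U$ as $\varepsilon\to0$. Suppose that the least eigenvalue of $U^\varepsilon$ has a negative minimum $\mu$ over $\Sigma$, attained at $x_0$ with unit eigenvector $\xi$.

Extend $\xi$ by parallel transport along geodesics from $x_0$. Then $\nabla\xi$ and $\Lambda\xi$ vanish at $x_0$. The function $F=\sum U^\varepsilon_{AB}\xi_A\bar\xi_B$ has a local minimum at $x_0$, so $\Lambda F(x_0)\le0$.

Evaluate the equation for $U^\varepsilon$ on $\xi$ at $x_0$. Because $\xi$ is an eigenvector there, we obtain
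$$\Big|\sum_A\xi_Av_A\Big|^2=\Lambda F+\mu\Big(\rho+\varepsilon+2\sum_AV_A|\xi_A|^2\Big)<0 .$$
This is impossible. Hence $U^\varepsilon\ge0$, and $U\ge0$ in the limit. □

## 4.2 The main identity

**4.2.1 Proposition** *For every $c$ and $\beta$,*
$$I_c(\beta)=\tfrac12P+\|\Theta(b,\beta)\|^2+\int\big(h-\tilde h+\kappa\big)|\beta|^2. \tag{4.5}$$
*All three terms are nonnegative. Moreover, $h-\tilde h>0$ everywhere unless $\kappa\equiv0$, in which case $h=\tilde h$.*

*Proof.* Subtract half of (4.1) from (3.1) and use (2.3). This leaves
$$\|\bar D\beta\|^2+\|\beta\cdot\bar u\|^2-\langle\beta\cdot\bar p,b\rangle+\int(h-\tilde h+\kappa)|\beta|^2 .$$
Lemma 4.1.1 turns this into (4.5), and Lemma 4.1.2 gives $P\ge0$.

By Lemma 2.1.1,
$$(\mathcal L+\kappa)(h-\tilde h)=\kappa h\ge0,$$
and $h>0$. The statements about $h-\tilde h$ follow from the positivity of the Green function of $\mathcal L+\kappa$. □

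Propositions 3.1.1 and 4.2.1 together prove part (a) of the Theorem.

# 5 The moduli spaces

By the Gauss–Bonnet formula, a closed $\Sigma$ with $K\ge0$ is either a flat torus or a sphere with $K\not\equiv0$.

## 5.1 The null directions

(A) THE SPHERE.

Suppose $\mathcal R(c)=0$, and let $\beta$ minimize $I_c$. The last term of (4.5) vanishes, and its weight is strictly positive, so $\beta=0$. Then (3.1) gives $\iint G|\Phi|^2=0$. Hence $\Phi=0$, and so $c=0$. This proves (b).

(B) THE PLANE AND THE TORUS.

Trivialize $T$ by a parallel unit section. The pair $(h,p)$ lies in $\operatorname{Ker}\Theta$, because $Dh=-p\cdot\bar u$ and $\bar Dp=-hu$. It is $W_e$, where $e$ generates translations. Identity (4.5) becomes
$$I_c(\beta)=\tfrac12\iint G\,\big|2\Phi-\beta\otimes p-p\otimes\beta\big|^2+\|\Theta(b,\beta)\|^2. \tag{5.1}$$

Suppose $\mathcal R(c)=0$. Both terms of (5.1) vanish at the minimizer. The vanishing of the second shows that $(b,\beta)=W_Y$ for a tangent vector $Y$. The vanishing of the first then gives
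$$2\Phi=\varphi_Y\otimes\varphi_e+\varphi_e\otimes\varphi_Y .$$
By injectivity of $c\mapsto\Phi$, we conclude that $c=e\cdot Y$.

Conversely, let $c=e\cdot Y$ and choose $\beta=\varphi_Y$. Then $b=a_Y$ by (2.5), so both terms of (5.1) vanish. Thus $\mathcal R(c)=0$. This proves the first assertion of (c).

In particular, $R(X,\bar X,Y,\bar Y)=0$ for nonzero $X,Y$ only if one of them is a multiple of $e$. This follows from unique factorization in the symmetric algebra.

## 5.2 Centered vortices on the plane

On the plane, $\mathcal M=\mathbb C\times\mathcal M^0$ isometrically, where $e$ is tangent to the first factor (Appendix, point 3). The second factor $\mathcal M^0\cong\mathbb C^{N-1}$ consists of the vortices whose zeros sum to zero.

A nonzero symmetric tensor tangent to $\mathcal M^0$ is never of the form $e\cdot Y$. So $\mathcal R$ is positive definite on $\mathcal M^0$. The next lemma finishes the proof of (c).

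**5.2.1 Lemma** *The $L^2$ metric over the plane is complete.*

*Proof.* Let $\rho_1$ and $h_1=1-\rho_1$ belong to the one-vortex centered at the origin. We first show that
$$h\ge h_1(\cdot-z_0)\qquad\text{for every zero } z_0 \text{ of } u. \tag{5.2}$$
The function $q=\log\big(\rho/\rho_1(\cdot-z_0)\big)$ extends to a continuous function with values in $[-\infty,\infty)$, and it tends to zero at infinity. Where it is finite, it is smooth and satisfies
$$q_{z\bar z}=\rho-\rho_1(\cdot-z_0).$$
It is therefore subharmonic on $\{q>0\}$. By the maximum principle this set is empty, which proves (5.2).

Along a path in $\mathcal M$ with velocity $X+\bar X$, we have $\dot h=-2\operatorname{Re}(\varphi_X\bar u)$. Since $|u|\le1$, it follows that $\|\dot h\|\le2\|W_X\|$. Along a path of finite length, $h$ therefore stays in a compact subset of $L^2$. Its $L^2$ norm outside large discs is then uniformly small.

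By (5.2), the zeros of $u$ stay in a bounded set. So the path stays in a compact subset of $\mathrm{Sym}^N\mathbb C$. □

For $N=2$, this shows that the surface computed by Samols has strictly positive Gauss curvature at every point.

**5.2.2 Corollary** *Every geodesic $\mathbb R\to\mathcal M$ over the plane either translates a fixed configuration or contains a pair of conjugate points.*

*Proof.* Suppose its projection $\gamma$ to $\mathcal M^0$ is nonconstant. Positive bisectional curvature implies $\mathrm{Ric}(\dot\gamma,\dot\gamma)>0$.

Let $\eta$ equal $1$ on $[-\ell,\ell]$, vanish outside $[-2\ell,2\ell]$, and be linear in between. Sum the index form over $\eta$ times a parallel orthonormal frame normal to $\gamma$. The result is
$$\int\Big((2N-3)\,\dot\eta^2-\mathrm{Ric}(\dot\gamma,\dot\gamma)\,\eta^2\Big),$$
which is negative for large $\ell$. □

## 5.3 Holomorphic maps to projective space

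We now prove (d). The argument is that of Sections 3 and 4, with the Green function replaced by the curvature of the target.

Let $Z=\mathbb{CP}^{k-1}$ with the Fubini–Study metric, and let $R^Z$ be its curvature. The associated form $\mathcal R^Z$ is a positive multiple of the squared norm on symmetric tensors. For a nonconstant holomorphic map $u:\Sigma\to Z$, put $p=\partial u$.

On sections $\beta$ of $u^*TZ\otimes T$, the operator $M=D^*D$ satisfies
$$\langle M\beta,\beta\rangle=\|\bar D\beta\|^2+\int\big(\mathcal R^Z(p\cdot\beta)+\kappa|\beta|^2\big). \tag{5.3}$$
In this subsection the dot denotes the symmetric product. The right side is positive for $\beta\neq0$. Hence $H^1(u^*TZ)=0$, and the space of maps is a complex manifold with tangent space $H^0(u^*TZ)$.

Take a holomorphic family of maps and set $\varphi_i=\partial_iu$, so that $g_{i\bar j}=\langle\varphi_i,\varphi_j\rangle$. For the pulled-back Chern connection, $\bar D\varphi_i=0$ and $\nabla_{\bar l}\varphi_i=0$. Commuting derivatives gives
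$$\bar D\nabla_k\varphi_i=-R^Z(\varphi_k,\bar p)\varphi_i,\qquad
\nabla_{\bar l}\nabla_k\varphi_i=-R^Z(\varphi_k,\bar\varphi_l)\varphi_i .$$
The computation in Proposition 3.1.1 now yields
$$\mathcal R(c)=\int\mathcal R^Z(\Phi)-\langle M^{-1}f,f\rangle,$$
where
$$\Phi=\sum_r\varphi_r\cdot\varphi_r,\qquad f=\sum_rR^Z(\varphi_r,\bar p)\varphi_r .$$

The pointwise inner product of $f$ with $\beta$ is the $\mathcal R^Z$-product of $\Phi$ with $p\cdot\beta$. Write the last term of $\mathcal R(c)$ as a minimum, use (5.3), and complete the square:
$$\mathcal R(c)=\min_\beta\Big(\int\mathcal R^Z(\Phi-p\cdot\beta)+\|\bar D\beta\|^2+\int\kappa|\beta|^2\Big)\ \ge 0 .$$

Suppose that $\Sigma$ is a sphere and $\mathcal R(X\cdot Y)=0$. The minimizing $\beta$ is holomorphic, and it vanishes on the open set where $\kappa>0$. So $\beta=0$, and then $\varphi_X\cdot\varphi_Y$ vanishes identically. One of the holomorphic sections $\varphi_X,\varphi_Y$ must therefore be zero. This proves (d) and completes the proof of the Theorem. □

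# Appendix: Review of vortex solutions

These are the standard facts used above.

1. *Closed surfaces* [8, 10, 4]. Suppose $\tau\,\mathrm{Area}(\Sigma)>\pi N$. Given a holomorphic line bundle $L$ of degree $N$ and a nonzero $u\in H^0(L)^k$, there is a unique Hermitian metric on $L$ whose Chern connection solves (2.2). This identifies $\mathcal M$ with the space of isomorphism classes of such pairs. In genus zero it is $\mathbb{CP}^{k(N+1)-1}$. In genus one it is a $\mathbb{CP}^{kN-1}$-bundle over $\mathrm{Pic}^N(\Sigma)$. Locally on $\mathcal M$, the pairs form a holomorphic family.

2. *The plane* [19, 12]. For each monic polynomial $Q$ of degree $N$, there is a unique smooth $\phi$ such that
$$\phi_{z\bar z}=1-|Q|^2e^{-\phi},\qquad |Q|^2e^{-\phi}\to1\ \text{ at infinity}.$$
One has $\rho<1$, and $\phi-\log|Q|^2$ decays exponentially. Up to gauge these are all the finite-energy vortices of vortex number $N$. The coefficients of $Q$ are holomorphic coordinates on $\mathcal M=\mathrm{Sym}^N\mathbb C$.

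3. *The tangent space and the center of mass* [4, 8, 16, 18]; see also [13, Appendix]. In both settings, $X\mapsto W_X$ is an isomorphism from $T^{1,0}\mathcal M$ onto the $L^2$ kernel of $\Theta$. On the plane, the center of mass splits off as a flat factor of the $L^2$ metric.

4. *Smooth dependence.* The linearization of the equation for $\phi$ is $\mathcal L$, which is invertible from $H^{s+2}$ to $H^s$ for every $s\geq0$. The implicit function theorem therefore shows that $\phi$ depends smoothly on $t$.

   On the plane, apply the theorem to $\psi=\phi-\log(|Q|^2+\chi)$. Here $\chi\ge0$ is smooth, compactly supported, and positive on a disc containing the zeros of all nearby $Q$. Outside the support of $\chi$, one has $\phi_{\mu\bar\nu}=\psi_{\mu\bar\nu}$ and $\varphi_i=-(\partial_i\psi)\,u$. Thus $W_i$, $H_{i\bar j}$ and all their covariant derivatives lie in $L^2$, locally uniformly in $t$. This justifies the differentiations under the integral and the integrations by parts above.
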